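\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Equilibrium Distributions for t-SNE at Fixed and Sublinear Perplexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider global minimizers of the t-SNE loss for $n$ independent inputs with a common density on $\R^d$. Their limit was known when the perplexity is proportional to $n$. We treat fixed perplexity, and every perplexity that diverges more slowly than $n$. For a bounded density with a moment of some positive order, the optimal loss converges almost surely to a positive, finite constant that does not depend on the density. This constant is the minimum of a variational problem, and the output seen from a typical point converges along subsequences to a minimizer. Under further assumptions, typical distances in the normalized output are $(n/\mathrm{Perp})^{(d+1)/(2d)+o(1)}$. For proportional perplexity, we extend the convergence of the optimal loss to arbitrary densities.
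\end{abstract}

\maketitle

\section{Introduction}

The t-SNE method of van der Maaten and Hinton \cite{vdMH}, a heavy-tailed version of stochastic neighbour embedding \cite{HR}, is a standard way of drawing high-dimensional data in two or three dimensions. To judge such a picture, one needs to know what the method does to a large sample of noise. Auffinger and Fletcher \cite{AF} studied this when the perplexity, which is the effective number of neighbours of a point, is a fixed fraction of the sample size.

In applications the perplexity is commonly between $5$ and $50$, however large the sample. Does the optimal loss have a limit in that case? Is there still an equilibrium distribution? How large is the picture? We address these questions for fixed perplexity and for all sublinear rates of growth, with the original loss and the original choice of bandwidths.

Fix $d,s\ge2$. Let $X_1,X_2,\ldots$ be independent with common law $\mu_X=f\,dx$ on $\R^d$, and let $\kappa_n\in(1,n-1)$ be the perplexity. For $i\ne j$ set
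\[
p_{j|i}=\frac{e^{-\beta_i|X_i-X_j|^2}}{\sum_{k\ne i}e^{-\beta_i|X_i-X_k|^2}},
\qquad p_{ij}=\frac{p_{j|i}+p_{i|j}}{2n},
\]
where $\beta_i=1/(2\sigma_i^2)$ solves $-\sum_{j\ne i}p_{j|i}\log p_{j|i}=\log\kappa_n$. With $g(y)=(1+|y|^2)^{-1}$, the loss of $Y\in(\R^s)^n$ and the optimal loss are
\[
L_n(Y)=\sum_{i\ne j}p_{ij}\log\frac{p_{ij}}{q_{ij}},\qquad
q_{ij}=\frac{g(Y_i-Y_j)}{\sum_{k\ne l}g(Y_k-Y_l)},\qquad L_n^*=\inf_YL_n(Y).
\]
Throughout, we write
\[
N=n/\kappa_n,\qquad h=N^{-1/d},\qquad w_{ij}=n\kappa_np_{ij},\qquad
Z_n(Y)=\frac1{n\kappa_n}\sum_{i\ne j}g(Y_i-Y_j).
\]

It is convenient to make the denominator of $q_{ij}$ a free variable. For $a\ge0$, $w>0$ and $G\in[0,\infty]$, let
\[
G_a(u)=\frac1{a+|u|^2},\qquad \Phi(w,G)=w\log\frac wG-w+G\ \ge0,
\]
with $\Phi(w,0)=\Phi(w,\infty)=\infty$, and define
\[
\cL_n(a,U)=\frac1{n\kappa_n}\sum_{i\ne j}\Phi\big(w_{ij},G_a(U_i-U_j)\big).
\]
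For $a>0$ one has $\cL_n(a,\sqrt a\,Y)=L_n(Y)+\Phi(1,Z_n(Y)/a)$. Since every $w_{ij}$ is positive, $\cL_n$ is continuous and has compact sublevel sets modulo translations. Therefore
\[
L_n^*=\min_{a\ge0,\,U}\cL_n(a,U).
\]
We call a minimizer $(a_n,U)$ a \emph{normalized output}. Those with $a_n>0$ correspond exactly to the minimizers $Y$ of $L_n$, through $a_n=Z_n(Y)$ and $U=\sqrt{a_n}\,Y$. The value $a_n=0$ allows for an infimum that is approached by dilating $Y$ to infinity. A sequence with $\cL_n(a_n,U)=L_n^*+o(1)$ is \emph{nearly optimal}.

We now describe the limiting problem. For a measure $\xi$ on $\R^d$, let
\begin{equation}\label{eq:v}
v_\xi(x,x')=\frac{e^{-\beta|x-x'|^2}}{\int_{z\ne x}e^{-\beta|x-z|^2}d\xi(z)},\qquad
w_\xi(x,x')=\frac{v_\xi(x,x')+v_\xi(x',x)}2,
\end{equation}
where $\beta=\beta_\xi(x)$ is chosen so that $\int_{x'\ne x}v_\xi\log v_\xi\,d\xi(x')=0$; see Section \ref{sec2}. The kernels are unchanged if $\xi$, $x$ and $x'$ are carried along by the same translation or dilation. For $\xi=\kappa_n^{-1}\sum_j\delta_{X_j}$ they equal $\kappa_np_{j|i}$ and $w_{ij}$ at $(X_i,X_j)$.

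For $1<\kappa<\infty$, let $\xi_\kappa$ give mass $1/\kappa$ to the origin and to each point of a Poisson process of intensity $\kappa$ in $\R^d$. Let $\xi_\infty$ be Lebesgue measure. Denote by $\cP_\kappa$ the set of laws of random Radon measures $\gamma$ on $\R^d\times\R^s$ with the following two properties.
\begin{enumerate}[(a)]
\item The $\R^d$ marginal $\xi$ of $\gamma$ has the law of $\xi_\kappa$. If $\kappa<\infty$, then $\kappa\gamma$ is integer-valued and has an atom at $(0,0)$.
\item Writing $\gamma-z$ for the translate of $\gamma$ by $-z$, every measurable $F\ge0$ satisfies the mass transport identity
\begin{equation}\label{eq:mtp}
\E\int F(\gamma,z)\,d\gamma(z)=\E\int F(\gamma-z,-z)\,d\gamma(z).
\end{equation}
\end{enumerate}
Property (b) says that the origin is a typical point of $\gamma$. For $a\ge0$ and $P\in\cP_\kappa$, put
\[
J_\kappa(a,P)=\E_P\int_{x\ne0}\Phi\big(w_\xi(0,x),G_a(u)\big)\,d\gamma(x,u).
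\]
Finally, the \emph{local empirical measure} of a configuration $U$ is
\[
P_n=\frac1n\sum_{i=1}^n\delta_{\gamma_{n,i}},\qquad
\gamma_{n,i}=\frac1{\kappa_n}\sum_{j=1}^n\delta_{\left((Nf(X_i))^{1/d}(X_j-X_i),\ U_j-U_i\right)}.
\]
Radon measures carry the vague topology, and their laws the weak topology. Our main result is the following.

\begin{thm}\label{thm1}
Assume that $f$ is bounded and that $\E|X_1|^{3\alpha}<\infty$ for some $\alpha\in(0,1]$. Let $\kappa_n\to\kappa\in(1,\infty]$ and $\kappa_n/n\to0$. Then the following hold almost surely.
\begin{enumerate}[(i)]
\item We have
\[
\lim_{n\to\infty}\inf_YL_n(Y)=\min_{a\ge0,\ P\in\cP_\kappa}J_\kappa(a,P)=:\ell(\kappa,d,s),
\]
and $0<\ell(\kappa,d,s)<\infty$. In particular, the limit does not depend on $f$.
\item For every nearly optimal sequence, $(a_n,P_n)$ is relatively compact, and all its limit points minimize $J_\kappa$.
\item If $\kappa=\infty$ and $s\le4$, every nearly optimal sequence has $\liminf a_n>0$. In particular, $L_n$ attains its infimum for all large $n$.
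\end{enumerate}
\end{thm}

The equilibrium has to be described locally because the picture as a whole expands. Our second result gives the exponent. It applies, for example, to Gaussian inputs and to uniform inputs on a cube.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume also that $d\ge3$, $s\le4$, $\alpha=1$, and that $f$ is continuous and positive on a connected open set $\Omega$ with $\mu_X(\Omega)=1$. Almost surely, for all normalized outputs and every $\varepsilon>0$, the proportion of pairs $(i,j)$ with
\[
(n/\kappa_n)^{\frac{d+1}{2d}-\varepsilon}\le|U_i-U_j|\le(n/\kappa_n)^{\frac{d+1}{2d}+\varepsilon}
\]
tends to one.
\end{thm}

By Theorem \ref{thm1}, the lower bound also holds for minimizers $Y=U/\sqrt{a_n}$ of $L_n$, and so does the upper bound when $\kappa=\infty$. For finite $\kappa$ we do not know whether $a_n$ stays away from zero.

The same tools apply to proportional perplexity. For $\rho\in(0,1)$ let $p=\rho^{-1}w_{\mu_X/\rho}$, and let $\cP_X$ be the set of probability measures on $\R^d\times\R^s$ with first marginal $\mu_X$. The functional of \cite{AF} is
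\[
I_\rho(\mu)=\iint p(x,x')\log\frac{p(x,x')\,Z_\mu}{g(y-y')}\,d\mu\,d\mu,\qquad Z_\mu=\iint g(y-y')\,d\mu\,d\mu.
\]

\begin{thm}\label{thm3}
Let $f$ be any probability density and let $\kappa_n/n\to\rho\in(0,1)$. Then, almost surely, $L_n^*\to\inf_{\cP_X}I_\rho$.

Suppose further that $s=2$, or that $s\le4$ and $f$ has compact support. If $L_n(Y)=L_n^*+o(1)$, then after translations of $Y$ the measures $\frac1n\sum_i\delta_{(X_i,Y_i)}$ are tight, and their limit points minimize $I_\rho$ over $\cP_X$.

For every $s\ge2$ and every $f$ as in Theorem \ref{thm1}, $\inf_{\cP_X}I_\rho\to\ell(\infty,d,s)$ as $\rho\to0$.
\end{thm}

Let us place these results among earlier ones. The theorem of \cite{AF} concerns $\kappa_n=\rho n$ and compactly supported $C^1$ densities. Gu and Auffinger \cite{GA} extended it to other kernels, to near minimizers, and to densities that are continuous on a compact support. They keep $\kappa_n=\rho n$, and for the kernel $g$ their decay condition requires $s=2$. Subsequential convergence is stated in \cite{AF} for every $s$, but the tightness argument there controls only the input coordinate, and we do not recover that statement for $s\ge5$.

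For $\log n\ll\kappa_n\ll n$, Murray and Pickarski \cite{MP} found the limiting bandwidths and showed that minimizers of an averaged loss cannot converge to a bounded map. Calder, Huang, Murray and Pickarski \cite{CHMP} derived a continuum energy by evaluating the loss on rescaled smooth maps. They showed that it has no minimizer when $d>s$, because cutting the data lowers it, and they left the scale of the output undetermined for $s\ge2$. Haridas and Murray \cite[Section 2.2]{HM} list the limit of minimizers at realistic perplexities as an open problem. We know of no earlier limit theorem for the optimal loss or for minimizers when $d$ is fixed and $\kappa_n=o(n)$. Other rigorous work concerns cluster recovery \cite{LS,AHK,CM}, the gradient flow and existence of minimizers at finite $n$ \cite{JW}, and collapse for nearly equidistant inputs \cite{LM}. Like \cite{AF,GA}, we study global minimizers rather than gradient descent, and we do not prove uniqueness of the equilibrium.

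The main construction repeats the cutting of \cite{CHMP} at every dyadic scale. Neighbours are separated at the $k$th scale with a probability that is exponentially small in $k$. Placing them exponentially far apart costs only $O(k)$, and it makes the repulsion summable. Theorem \ref{thm2} rests on a second comparison, in which the output is folded along a hyperplane and the result is integrated over all hyperplanes, as in Crofton's formula.

Several ingredients are borrowed. Randomly shifted dyadic partitions are familiar from \cite{Arora}, and we label their cells by Morton's Z-order code. Local limits and mass transport come from \cite{BS,AS,AL}, and a similar local description of Coulomb gases appears in \cite{LeS}. Freeing the normalization is a known device \cite{YPK}, and the inverse square kernel at $a=0$ appears in \cite{SGMK}. Divergence of a Riesz energy was used to obtain tightness in \cite{GA}. We apply it to a derivative of the loss, which allows $s=3,4$.

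Section \ref{sec2} establishes the basic properties of the kernels \eqref{eq:v}, and Section \ref{sec3} identifies the local limit of the sample. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{thm3} in the Appendix. Constants $c,C>0$ never depend on $n$, and $B_r$ is the closed ball of radius $r$ about the origin.

\section{Existence and properties of $\beta_\xi$, $w_\xi$}\label{sec2}

\subsection{Uniqueness and continuity of $\beta_\xi$}

Let $\xi$ be a measure with
\[
\tau(\xi):=\int(1+|z|)^{-d-1}d\xi(z)<\infty.
\]
Given $x$, let $\xi'$ be the restriction of $\xi$ to $\R^d\setminus\{x\}$, and let $r_0$ be the distance from $x$ to the support of $\xi'$. We call $x$ \emph{regular} for $\xi$ if
\[
\xi'\{z:|z-x|=r_0\}<1<\xi'(\R^d).
\]
Every point is regular for an absolutely continuous measure of mass greater than one. Almost surely, every atom of $\kappa_n^{-1}\sum_j\delta_{X_j}$ or of $\xi_\kappa$ is regular. Set
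\[
M(\beta)=\int e^{-\beta|z-x|^2}d\xi'(z),\qquad H(\beta)=\log M(\beta)-\beta\frac{M'(\beta)}{M(\beta)}.
\]
Then $H(\beta)$ is the entropy, with respect to $\xi'$, of the density $\pi_\beta=e^{-\beta|z-x|^2}/M(\beta)$, and $\beta_\xi(x)$ is defined by $H=0$. Jensen's inequality gives, for every probability density $\pi$ and every $b>0$,
\begin{equation}\label{eq:gibbs}
-\int\pi\log\pi\,d\xi'\le\log M(b)+b\int|z-x|^2\pi\,d\xi'.
\end{equation}

\begin{lemma}\label{lem:beta}
If $x$ is regular for $\xi$, then $H$ is strictly decreasing and has a unique zero $\beta_\xi(x)$. Suppose also that $x_n\to x$, that $x_n$ is regular for $\xi_n$, that $\xi_n'\to\xi'$ vaguely, and that $\sup_n\tau(\xi_n)<\infty$. Then $\beta_{\xi_n}(x_n)\to\beta_\xi(x)$, and the denominators in \eqref{eq:v} converge.
\end{lemma}

\begin{proof}
We have $H'(\beta)=-\beta\operatorname{Var}_{\pi_\beta}(|z-x|^2)<0$, and $H\ge\log M>0$ for small $\beta$. As $\beta\to\infty$, the mean of $|z-x|^2$ under $\pi_\beta$ tends to $r_0^2$. Hence \eqref{eq:gibbs} gives
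\[
H(\infty)\le\log\int e^{-b(|z-x|^2-r_0^2)}d\xi'(z),
\]
which is negative for large $b$ by regularity.

For the second assertion, the bound on $\tau(\xi_n)$ makes the Gaussian tails uniformly small. Thus $M_n\to M$ and $M_n'\to M'$ locally uniformly on $(0,\infty)$. The zeros of the decreasing functions $H_n$ then converge to the zero of $H$.
\end{proof}

\subsection{Passing to the limit}

Let $\xi_n$ be images of $\kappa_n^{-1}\sum_{j\le n}\delta_{X_j}$ under translations and dilations. We say that $\xi_n\to\xi$ \emph{regularly} if the convergence is vague, $\sup_n\tau(\xi_n)<\infty$, and one of the following holds:
\begin{itemize}
\item $\kappa_n\to\infty$, and $\xi$ is absolutely continuous with mass greater than one;
\item $\kappa_n\to\kappa<\infty$, and $\kappa\xi$ is the counting measure of a set of points regular for $\xi$.
\end{itemize}
Giving each atom $x$ of $\xi_n$ a \emph{mark} $u(x)$ produces the measure $\gamma_n=\kappa_n^{-1}\sum_x\delta_{(x,u(x))}$. Marks lie in $\R^s$ or in its one-point compactification.

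\begin{lemma}\label{lem:limit}
Suppose that $\xi_n\to\xi$ regularly, and let $\gamma$ have first marginal $\xi$.
\begin{enumerate}[(i)]
\item Suppose that $\gamma_n\to\gamma$ vaguely. Let $\phi$ be a continuous $[0,\infty]$-valued function of $v(x,x')$, $v(x',x)$, the two marks, and a convergent parameter, where $v$ stands for $v_{\xi_n}$ or $v_\xi$ as appropriate. Then
\[
\liminf_n\iint_{x\ne x'}\phi\,d\gamma_nd\gamma_n\ge\iint_{x\ne x'}\phi\,d\gamma\,d\gamma.
\]
The same holds for single integrals, with one argument frozen at a convergent sequence of atoms. If $\phi$ is finite and the marks are bounded, the integrals over $x,x'\in Q$ converge for every cube $Q$ with $\xi(\partial Q)=0$.
\item Suppose that $\gamma$ is carried by $\R^d\times B_R$, with one mark for each atom if $\xi$ is discrete. Then there are marks in $B_R$ for which $\gamma_n\to\gamma$ vaguely.
\end{enumerate}
\end{lemma}

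\begin{proof}
In the discrete case, each atom of $\xi$ is approached by exactly one atom of $\xi_n$. In the continuous case, the atoms have vanishing mass. In both cases, removing a convergent atom, or removing the diagonal from $\gamma_n\otimes\gamma_n$, commutes with the vague limit. By Lemma \ref{lem:beta}, $v_{\xi_n}(x_n,x_n')\to v_\xi(x,x')>0$ whenever distinct atoms $x_n,x_n'$ converge to $x,x'$. So the integrands converge along every convergent sequence of atoms, and (i) follows from the extended continuous mapping theorem and Fatou's lemma.

For (ii) in the discrete case, copy the marks of the limiting atoms. In the continuous case, partition $\R^d$ into small cubes. A cube of positive $\xi$-mass contains a diverging number of atoms. Mark them so that the empirical law of the marks tends to the conditional law of the mark under $\gamma$ given that cube. Now let the mesh tend to zero slowly enough.
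\end{proof}

\subsection{Elementary bounds}

Let $S_n=\sum p_{ij}\log w_{ij}$ and $A_n(Y)=\sum p_{ij}\log(1+|Y_i-Y_j|^2)$. For $a>0$,
\begin{equation}\label{eq:decomp}
L_n=S_n+A_n+\log Z_n,\qquad \cL_n(a,\sqrt a\,Y)=S_n+A_n(Y)+\frac{Z_n(Y)}a+\log a-1.
\end{equation}
For $v,v'>0$ with mean $w$, the quantity
\[
D(v,v')=\tfrac12(v\log v+v'\log v')-w\log w
\]
lies in $[0,w\log2]$. The perplexity constraint therefore gives
\begin{equation}\label{eq:S}
S_n=-\frac1{n\kappa_n}\sum_{i\ne j}D(\kappa_np_{j|i},\kappa_np_{i|j})\in[-\log2,0].
\end{equation}
In particular,
\begin{equation}\label{eq:abound}
a\le2\exp(1+\cL_n(a,U)).
\end{equation}

Next, let $u\ne0$ and $\delta>0$, and write $G_\delta=G_\delta(u)$, $G_0=G_0(u)$. Since $\log(1+t)\le t/\sqrt{1+t}$ for $t\ge0$,
\begin{equation}\label{eq:delta}
\Phi(w,G_\delta)-\Phi(w,G_0)=w\log(1+\delta G_0)-\frac{\delta G_0^2}{1+\delta G_0}
\le\frac\delta2\Big(w^2-\frac{G_0^2}{1+\delta G_0}\Big).
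\end{equation}

Finally, every nonzero finite measure $\nu$ on $\R^s$ satisfies
\begin{equation}\label{eq:riesz}
\iint|u-u'|^{-b}\,d\nu\,d\nu=\infty\qquad\text{for }b\ge s.
\end{equation}
Indeed, divide a cube of positive mass into $O(r^{-s})$ cells of diameter at most $r$. Cauchy--Schwarz gives $(\nu\otimes\nu)\{|u-u'|\le r\}\ge cr^s$ for small $r$, which implies \eqref{eq:riesz}.

\section{Local convergence of the sample}\label{sec3}

In this section and the next we work under the assumptions of Theorem \ref{thm1}. Write
\[
r_{ij}=|X_i-X_j|/h,\qquad \xi_{n,i}=\frac1{\kappa_n}\sum_{j=1}^n\delta_{(X_j-X_i)/h}.
\]
We use McDiarmid's inequality \cite[Theorem 6.2]{BLM}: if changing one of $n$ independent variables changes $V$ by at most $b$, then $\prob(|V-\E V|>t)\le2e^{-2t^2/(nb^2)}$.

\begin{lemma}\label{lem:counts}
Almost surely, for all large $n$ and all $r\ge1$,
\begin{equation}\label{eq:L2}
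\frac1n\sum_i\xi_{n,i}(B_r)^2\le Cr^{2d}.
\end{equation}
Consequently,
\begin{equation}\label{eq:pairs}
\#\{(i,j):r_{ij}\le r\}\le Cn\kappa_nr^d,\qquad \frac1n\sum_i\tau(\xi_{n,i})\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_Q$ be the number of sample points in a cell $Q$ of the grid $h\Z^d$. Given $X_i$, the number of other points in its cell is binomial with mean at most $\|f\|_\infty\kappa_n$. Hence $\E\sum_Qn_Q^3\le Cn\kappa_n^2$. By Chernoff's bound and Borel--Cantelli, we also have $\max_Qn_Q\le\kappa_n\log^2n$ for all large $n$. Moving one point changes
\[
\frac1{n\kappa_n^2}\sum_Q\min(n_Q,\kappa_n\log^2n)^3
\]
by at most $3n^{-1}\log^4n$. McDiarmid's inequality now shows that $\sum_Qn_Q^3\le Cn\kappa_n^2$ for all large $n$, almost surely.

By H\"older's inequality, the same sum for the grid $\lceil r\rceil h\Z^d$ is at most $Cr^{2d}n\kappa_n^2$. A ball of radius $rh$ meets only the cell of its centre in that grid and the neighbouring cells. This gives \eqref{eq:L2}. Cauchy--Schwarz and a sum over dyadic radii give \eqref{eq:pairs}.
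\end{proof}

\begin{lemma}\label{lem:edges}
Almost surely, $\sum_{i\ne j}p_{ij}r_{ij}^\alpha\le C$ for all large $n$.
\end{lemma}

\begin{proof}
Let $k=\lceil\kappa_n\rceil$, and let $R_i$ be the distance from $X_i$ to its $k$th nearest neighbour. Apply \eqref{eq:gibbs} with $b=\beta_i$ and with $\pi$ uniform on the $k$ nearest neighbours. The left side is $\log(k/\kappa_n)\ge0$, while $\log M(\beta_i)=-\beta_i\sum_jp_{j|i}|X_i-X_j|^2$. Thus $\sum_jp_{j|i}|X_i-X_j|^2\le R_i^2$. By Jensen's inequality, it suffices to bound $\frac1n\sum_i(R_i/h)^\alpha$.

Let $t$ exceed a large constant, and put $m=t^{2/5}$. By the strong law and Markov's inequality, for all large $n$ and uniformly in $t$, at most $Cnt^{-6\alpha/5}$ sample points lie outside $B_m$. In particular, more than $k$ lie inside. If $th\ge2m$, no point of $B_m$ has $R_i>th$. Otherwise, cover $B_m$ by $C(m/(th))^d$ sets of diameter at most $th$. A set containing a point with $R_i>th$ contains at most $k$ points. So $B_m$ contains at most $Cn(m/t)^d\le Cnt^{-6/5}$ such points. In all,
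\[
\frac1n\#\{i:R_i>th\}\le Ct^{-6\alpha/5}.
\]
Integrating against $\alpha t^{\alpha-1}dt$ finishes the proof.
\end{proof}

For $t>0$, let $\xi^{(t)}$ be the image of $\xi_\kappa$ under $x\mapsto t^{-1/d}x$.

\begin{prop}\label{prop:local}
Almost surely, the empirical law of $(f(X_i),\xi_{n,i})_{i\le n}$ converges to the law of $(t,\xi^{(t)})$, where $t$ is distributed as $f(X_1)$ and is independent of $\xi_\kappa$.
\end{prop}

\begin{proof}
The empirical laws are tight by \eqref{eq:L2}. A limit is determined by the integrals of countably many functions $\varphi(t)e^{-\xi(\psi)}$, with $\varphi$ bounded and continuous, $\psi\in C_c(\R^d)$, $\psi\ge0$ and $\psi(0)>0$. Fix one, and let $V=\frac1n\sum_i\varphi(f(X_i))e^{-\xi_{n,i}(\psi)}$. We have
\begin{equation}\label{eq:laplace}
\E\big[e^{-\xi_{n,1}(\psi)}\mid X_1=z\big]
=e^{-\psi(0)/\kappa_n}\Big(1-\frac1n\int\kappa_n\big(1-e^{-\psi(x)/\kappa_n}\big)f(z+hx)\,dx\Big)^{n-1}.
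\end{equation}
At a Lebesgue point $z$ with $f(z)>0$, this tends to $\E e^{-\xi^{(f(z))}(\psi)}$, whether $\kappa$ is finite or not. So $\E V$ has the required limit.

Inserting a point affects only the terms with $X_i$ within distance $Ch$ of it. Cover that region by $O(1)$ sets of diameter $ch$, where $\psi\ge\psi(0)/2$ on $B_c$. If one of these sets holds $k$ points, their terms change $nV$ by at most
\[
C(k/\kappa_n)e^{-\psi(0)k/(2\kappa_n)}\le C.
\]
Hence moving a point changes $V$ by at most $C/n$. By McDiarmid's inequality, $V-\E V\to0$ almost surely.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Fix a sample for which the conclusions of Section \ref{sec3} hold. Expectations in this section refer only to auxiliary randomness.

\subsection{Gluing and confinement}

The first lemma assembles pictures of separate cells into one picture of the whole sample. Given a grid in $\R^d$, call $(i,j)$ \emph{split} if $X_i$ and $X_j$ lie in different cells.

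\begin{lemma}\label{lem:glue}
Let $T\ge1$ and $R\ge2$. Take a uniformly shifted grid of side $Th$, and any marks $y_i\in B_R$, which may depend on the grid. There is a random configuration $Y$ such that $Y_i-Y_j=y_i-y_j$ for pairs that are not split, and
\[
\E\sum_{\rm split}p_{ij}\log(1+|Y_i-Y_j|^2)\le\frac{C\log R}{T^\alpha},\qquad
\frac1{n\kappa_n}\sum_{\rm split}g(Y_i-Y_j)\le\frac{CT^d}{R^2}.
\]
The constant $C$ does not depend on $T$ or $R$.
\end{lemma}

\begin{proof}
Translate the sample into a cube $[0,2^{k_0}Th)^d$, and let $\theta$ be uniform in that cube. The cell of $X_i$ has integer coordinates
\[
m_i=\lfloor(X_i+\theta)/(Th)\rfloor\in\{0,\ldots,2^{k_0+1}-1\}^d.
\]
Combine the $k$th binary digits of the $d$ coordinates of $m_i$ into a single digit $c_k(i)\in\{0,\ldots,2^d-1\}$. With $b=2^{d+1}$ and a fixed unit vector $e$, set
\[
Y_i=y_i+8R\Big(\sum_{k=0}^{k_0}c_k(i)b^k\Big)e.
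\]
The \emph{level} of a split pair is the largest $k$ with $c_k(i)\ne c_k(j)$. Since $(2^d-1)/(b-1)<1/2$, a pair of level $k$ satisfies
\[
2Rb^k\le|Y_i-Y_j|\le6Rb^{k+1}.
\]

A pair of level $k$ is separated by a uniformly shifted grid of side $2^kTh$. This has probability at most
\[
\min\Big(1,\frac{\sqrt d\,r_{ij}}{2^kT}\Big)\le C\Big(\frac{r_{ij}}{2^kT}\Big)^\alpha.
\]
For such a pair, $\log(1+|Y_i-Y_j|^2)\le C(k+1)\log R$. Summing over $k$ and using Lemma \ref{lem:edges} gives the first bound.

A pair of level $k$ also lies in a common cube of side $2^{k+1}Th$. By \eqref{eq:pairs}, there are at most $Cn\kappa_n2^{kd}T^d$ such pairs. The second quantity is therefore at most $CT^dR^{-2}\sum_k2^{kd}b^{-2k}$, and the series converges.
\end{proof}

Take $T=1$, $R=2$ and $y_i=0$. By \eqref{eq:pairs}, the pairs that are not split contribute at most $C$ to $Z_n$. Hence \eqref{eq:decomp} and \eqref{eq:S} already give
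\begin{equation}\label{eq:apriori}
\limsup_nL_n^*<\infty.
\end{equation}

To reach the exact constant, we must confine an arbitrary picture of a cell to $B_R$ at small cost.

\begin{lemma}\label{lem:confine}
For $R\ge2$ there is a random $1$-Lipschitz map $\Psi:\R^s\to B_R$ such that, for all $y,y'$,
\[
\E\,g(\Psi(y)-\Psi(y'))\le g(y-y')+C_sR^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $r=R/\sqrt s$ and $\eta=r^{-1/2}$. By enlarging $C_s$ we may assume $\eta\le1/2$. Let $\|\cdot\|$ denote the distance to the nearest integer. Choose $\omega$ uniform in $[1/r,2/r]$ and, independently, $\theta$ uniform in $[0,1]$. Let $\Psi$ apply the triangle wave $\psi(t)=\omega^{-1}\|\omega t+\theta\|$ to each coordinate.

Suppose first that all coordinates of $y-y'$ are at most $\sqrt r$ in absolute value. With probability at least $1-4s\eta$, no corner of the wave lies between corresponding coordinates. In that case the distance is preserved.

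Otherwise, two corresponding coordinates $t,t'$ have $\Delta=|t-t'|>\sqrt r$. Observe that
\[
|\psi(t)-\psi(t')|=\omega^{-1}\min\big(\|\omega\Delta\|,\ \|\omega(t+t')+2\theta\|\big).
\]
The second entry is at most $\eta$ with probability $2\eta$. The variable $\omega\Delta$ is uniform on $[b,2b]$, where $b=\Delta/r>\eta$. If $2b<1-\eta$, then $\|\omega\Delta\|>\eta$. If not, then $b\ge1/4$ and
\[
\prob(\|\omega\Delta\|\le\eta)\le2\eta(b+1)/b\le10\eta.
\]
So with probability at least $1-12\eta$ the images are at distance at least $\sqrt r/2$, and then $g\le4/r$.
\end{proof}

We also record how \eqref{eq:mtp} controls averages over a cube.

\begin{lemma}\label{lem:cube}
Let $\gamma$ satisfy \eqref{eq:mtp}, and let its marginal $\xi$ be distributed as $\xi^{(t)}$. Let $\phi_\gamma(z,z')\ge0$ be invariant under simultaneous translation of $\gamma,z,z'$ and vanish when $x=x'$, where $z=(x,u)$ and $z'=(x',u')$. Let $Q$ be an independent, uniformly chosen translate of $[0,T]^d$ containing the origin. Then
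\[
\E\,\frac1{\xi(Q)}\iint_{x,x'\in Q}\phi_\gamma\,d\gamma\,d\gamma\le\E\int\phi_\gamma(0,z')\,d\gamma(z').
\]
\end{lemma}

\begin{proof}
With $Q_\theta=\theta+[0,T]^d$, apply \eqref{eq:mtp} to
\[
F(\gamma,z)=T^{-d}\int\frac{\1\{0,x\in Q_\theta\}}{\xi(Q_\theta)}\int_{x'\in Q_\theta}\phi_\gamma(z,z')\,d\gamma(z')\,d\theta.
\]
The function $F(\gamma-z,-z)$ is the same expression with $\phi_\gamma(0,z')$ in place of $\phi_\gamma(z,z')$. Integrating it in $z$ cancels the factor $1/\xi(Q_\theta)$. Dropping the restriction $x'\in Q_\theta$ gives the claim.
\end{proof}

\subsection{Lower bound for $L_n^*$}

\begin{prop}\label{prop:lower}
Consider a nearly optimal sequence. Every subsequence has a further subsequence along which $(a_n,P_n)\to(a,P)\in[0,\infty)\times\cP_\kappa$ and $\liminf L_n^*\ge J_\kappa(a,P)$.
\end{prop}

\begin{proof}
By \eqref{eq:abound} and \eqref{eq:apriori}, $a_n$ is bounded. Choose $i$ uniformly from $\{1,\ldots,n\}$, and let
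\[
\tilde\gamma_n=\frac1{\kappa_n}\sum_j\delta_{((X_j-X_i)/h,\ U_j-U_i)}.
\]
We regard the marks as points of $\R^s\cup\{\infty\}$, with $G_a(\infty)=0$. The triples $(f(X_i),\tilde\gamma_n,\tau(\xi_{n,i}))$ are tight by Lemma \ref{lem:counts}. Passing to a subsequence and using Skorokhod's representation, we may assume that $a_n\to a$ and that the triples converge almost surely. Call the first two limits $t$ and $\tilde\gamma$. By Proposition \ref{prop:local}, the marginal $\xi$ of $\tilde\gamma$ is distributed as $\xi^{(t)}$ given $t$, and $\xi_{n,i}\to\xi$ regularly.

By definition,
\[
\cL_n(a_n,U)=\E\int_{x\ne0}\Phi\big(w_{\xi_{n,i}}(0,x),G_{a_n}(u)\big)\,d\tilde\gamma_n.
\]
Lemma \ref{lem:limit}(i) and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\E\int_{x\ne0}\Phi\big(w_\xi(0,x),G_a(u)\big)\,d\tilde\gamma\le\liminf L_n^*<\infty.
\end{equation}
Since $w_\xi>0$ and $\Phi(w,0)=\infty$, the measure $\tilde\gamma$ gives no mass to $u=\infty$. If $\kappa<\infty$, then $\kappa\tilde\gamma$ is integer-valued with an atom at $(0,0)$, because this is true of each $\kappa_n\tilde\gamma_n$.

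Exchanging $i$ and $j$ shows that $\tilde\gamma_n$ satisfies \eqref{eq:mtp}. Let $F$ be bounded, continuous, and zero for $|z|\ge r$. The two integrals in \eqref{eq:mtp} are then continuous functions of $\gamma$ bounded by $C\xi(B_r)$, and they are uniformly integrable by \eqref{eq:L2}. So $\tilde\gamma$ satisfies \eqref{eq:mtp} for such $F$. These functions determine the two measures in \eqref{eq:mtp}, so the identity holds for all $F\ge0$.

Let $\gamma$ be the image of $\tilde\gamma$ under $(x,u)\mapsto(t^{1/d}x,u)$, and let $P$ be its law. Then $P_n\to P$. Almost surely $t=\lim_{r\to\infty}\xi(B_r)/|B_r|$, which is a translation invariant function of $\tilde\gamma$. The dilation therefore preserves \eqref{eq:mtp}, and $P\in\cP_\kappa$. By dilation invariance of $w_\xi$, the left side of \eqref{eq:fatou} is $J_\kappa(a,P)$.
\end{proof}

\subsection{Upper bound for $L_n^*$}

\begin{prop}\label{prop:upper}
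For all $a\ge0$ and $P\in\cP_\kappa$, we have $\limsup L_n^*\le J_\kappa(a,P)$.
\end{prop}

\begin{proof}
Assume that $J_\kappa(a,P)<\infty$. The kernel $v_\xi$ is bounded: it is at most $\kappa$ between distinct atoms if $\kappa<\infty$, and it equals $e^{d/2-\pi e|x-x'|^2}$ if $\kappa=\infty$. Since $v_\xi(0,\cdot)$ integrates to one and $v_\xi\log v_\xi$ integrates to zero, $\int v_\xi|\log v_\xi|\,d\xi$ is bounded. Here and below, integrals exclude $x=0$. By \eqref{eq:mtp}, $\E\int w_\xi(0,x)\,d\xi=1$ and
\[
S:=\E\int w_\xi(0,x)\log w_\xi(0,x)\,d\xi=-\E\int D\big(v_\xi(0,x),v_\xi(x,0)\big)\,d\xi.
\]
By \eqref{eq:delta}, $J_\kappa(\delta,P)\le J_\kappa(0,P)+C\delta$, so we may assume that $a>0$. We now use the marks $y=u/\sqrt a$. Set
\[
\phi(z,z')=\big(w_\xi(x,x')\log(1+|y-y'|^2)+a^{-1}g(y-y')\big)\1\{x\ne x'\},
\]
and let $\cE=\E\int\phi(0,z')\,d\gamma(z')$. Then
\begin{equation}\label{eq:Jdecomp}
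J_\kappa(a,P)=S+\cE+\log a-1.
\end{equation}

Fix $T\ge2$, put $R=T^{4d}$, and take a uniformly shifted grid of side $Th$. For a cell $Q$ containing $n_Q\ge1$ sample points, let
\[
e_n(Q)=\frac1{\kappa_nn_Q}\min_{y_j\in B_R}\sum_{\substack{j\ne k\\X_j,X_k\in Q}}
\Big(w_{jk}\log(1+|y_j-y_k|^2)+a^{-1}g(y_j-y_k)\Big).
\]
Choose minimizing marks in every cell and glue them by Lemma \ref{lem:glue}. Let $i$ be a uniform index, and let $Q$ be the cell of $X_i$. By \eqref{eq:decomp},
\begin{equation}\label{eq:cellbound}
L_n^*\le S_n+\E\,e_n(Q)+\log a-1+CT^{-\alpha}\log T+Ca^{-1}T^{-d}.
\end{equation}

In the coordinates $(x-X_i)/h$, the cell $Q$ is a uniform cube of side $T$ containing the origin, and it is independent of $i$. Work along a subsequence realizing $\limsup L_n^*$. As in the previous proof, we may pass to a further subsequence and assume that $\xi_{n,i}\to\xi$ regularly, almost surely, where $\xi$ is distributed as $\xi^{(t)}$ given $t$. By \eqref{eq:S}, Lemma \ref{lem:limit}(i) and Fatou's lemma,
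\[
\limsup S_n\le S.
\]

Given $t$, dilate the first coordinate of a sample from $P$ by $t^{-1/d}$. Its marginal has the same law as $\xi$, so on a larger probability space we can realize it as a measure $\gamma$ with marginal $\xi$. The dilation changes neither \eqref{eq:mtp} nor $\cE$. Take $Q$ and the map $\Psi$ of Lemma \ref{lem:confine} independent of each other and of everything else. Let $\phi^\Psi$ be $\phi$ with $y,y'$ replaced by $\Psi(y),\Psi(y')$. Applying both parts of Lemma \ref{lem:limit} to the marks $\Psi(y)$ gives
\[
\limsup_ne_n(Q)\le\frac1{\xi(Q)}\iint_{x,x'\in Q}\phi^\Psi\,d\gamma\,d\gamma\qquad\text{almost surely}.
\]
Constant marks show that $e_n(Q)\le\xi_{n,i}(Q)/a$, so $e_n(Q)$ is uniformly integrable by \eqref{eq:L2}. Since $\Psi$ is $1$-Lipschitz, it does not increase the logarithmic term of $\phi$. Lemmas \ref{lem:confine} and \ref{lem:cube} now give
\[
\limsup_n\E\,e_n(Q)\le\cE+Ca^{-1}R^{-1/2}\,\E\,\xi(Q)\le\cE+Ca^{-1}T^{-d}.
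\]
Insert this in \eqref{eq:cellbound}, let $T\to\infty$, and compare with \eqref{eq:Jdecomp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Apply Proposition \ref{prop:lower} along a subsequence realizing $\liminf L_n^*$. Together with Proposition \ref{prop:upper}, it gives a pair $(a,P)$ with
\[
J_\kappa(a,P)\le\liminf L_n^*\le\limsup L_n^*\le\inf J_\kappa.
\]
So the limit exists, is finite by \eqref{eq:apriori}, and is the minimum of $J_\kappa$. Proposition \ref{prop:lower} then gives (ii).

We next prove that the minimum is positive. Suppose that $J_\kappa(a,P)=0$. Then almost surely $w_\xi(0,x)=G_a(u)$ for $\gamma$-almost every $(x,u)$ with $x\ne0$. By \eqref{eq:mtp}, the same is true of $\gamma-z$ for $\gamma$-almost every $z$. Thus
\[
w_\xi(x,x')^{-1/2}=(a+|u-u'|^2)^{1/2}
\]
for almost every pair of distinct points. Hence $w_\xi^{-1/2}$ satisfies the triangle inequality on almost every triple of distinct points. If $\kappa=\infty$, then $w_\xi^{-1/2}$ is a multiple of $e^{\pi e|x-x'|^2/2}$, which violates that inequality on an open set of triples.

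If $\kappa<\infty$, choose a finite set $A\ni0$ with more than $\kappa+1$ points, in which $0$ has a unique nearest neighbour. Give mass $1/\kappa$ to each point of $A\cup(A+x)\cup(A+2x)$, and let $|x|\to\infty$. By Lemma \ref{lem:beta}, the values of $\beta$ at $0$, $x$ and $2x$ tend to a common limit $\beta_0>0$, and the denominators in \eqref{eq:v} converge. So $w^{-1/2}$ is $e^{(1/2+o(1))\beta_0|x|^2}$ for the two consecutive pairs and $e^{(2+o(1))\beta_0|x|^2}$ for the outer pair. Fix $x$ for which the triangle inequality fails. By Lemma \ref{lem:beta} again, it still fails if the nonzero points are moved slightly and a distant configuration with small $\tau$ is added. The measure $\xi_\kappa$ has this form with positive probability. This contradiction completes the proof of (i).

For (iii), it suffices by (ii) to exclude a minimizer of the form $(0,P)$. For such a minimizer, $J_\infty(\delta,P)\ge J_\infty(0,P)$. Integrate \eqref{eq:delta}, divide by $\delta$, and let $\delta\downarrow0$. Monotone convergence gives
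\[
\E\int|u|^{-4}\,d\gamma\le\int w_{\xi_\infty}(0,x)^2\,dx<\infty.
\]
By Lemma \ref{lem:cube}, $\iint_{x,x'\in Q}|u-u'|^{-4}d\gamma\,d\gamma$ is then finite almost surely. Since $s\le4$, this contradicts \eqref{eq:riesz}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Let $(a_n,U)$ be a normalized output. Write $G_{ij}=G_{a_n}(U_i-U_j)$ and $q_{ij}=G_{ij}/(n\kappa_n)$. Optimality under the scaling $(a,U)\mapsto(ta,\sqrt t\,U)$ gives $\sum q_{ij}=1$. If $U'$ is another configuration for which the corresponding values $G'_{ij}$ are finite, then $\cL_n(a_n,U)\le\cL_n(a_n,U')$ reads
\begin{equation}\label{eq:compare}
\sum_{i\ne j}p_{ij}\log\frac{G'_{ij}}{G_{ij}}\le\sum_{i\ne j}(q'_{ij}-q_{ij}).
\end{equation}

Let $\widehat G=\min(G_{a_n},n\kappa_n)$. For large $n$ we have $\widehat G\le N^2$. Indeed, $n\kappa_n=O(N)$ if $\kappa<\infty$, and $a_n\ge c$ by Theorem \ref{thm1}(iii) if $\kappa=\infty$. Since $q_{ij}\le1$, it follows that $G_{ij}\le N^2$. Also $\widehat G(u)\le\min(N^2,|u|^{-2})$, so every ball $B\subset\R^s$ of radius $r$ satisfies
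\begin{equation}\label{eq:ball}
\int_B\widehat G(u)\,du\le Cr^{s-2}\log(2+Nr).
\end{equation}

\subsection{Cutting the input}

\begin{lemma}\label{lem:cut}
For large $n$ and $0<r\le N$, we have $\sum_{r_{ij}>r}q_{ij}\le Cr^{-1}\log N$.
\end{lemma}

\begin{proof}
Take a uniformly shifted grid whose cells have diameter $rh$. Every pair with $r_{ij}>r$ is split, and any pair is split with probability at most $Cr_{ij}/r$. Form $U'$ by translating the images of the cells by independent uniform vectors in $B_N$. Only split pairs are affected, and for these
\[
G_{ij}/G'_{ij}\le2+8N^2G_{ij}\le10N^4.
\]
By \eqref{eq:compare},
\[
\sum_{\rm split}q_{ij}\le C\log N\sum_{\rm split}p_{ij}+\sum_{\rm split}q'_{ij}.
\]
The left side is at most one, so we may replace $q'_{ij}$ by $\min(q'_{ij},1)=\widehat G(U_i'-U_j')/(n\kappa_n)$. Now take expectations. By Lemma \ref{lem:edges} with $\alpha=1$, the first term gives at most $Cr^{-1}\log N$. By \eqref{eq:ball}, each split pair has $\E\widehat G(U_i'-U_j')\le CN^{-2}\log N$, so the second term gives at most $CN^{-1}\log N$.
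\end{proof}

\subsection{Folding the output}

\begin{lemma}\label{lem:fold}
For large $n$,
\[
W:=\sum_{i\ne j}p_{ij}|U_i-U_j|\le CN^{\frac{d-1}{2d}}(\log N)^{3/2}.
\]
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^s$ and $t\in\R$, let
\[
U_i'=U_i-2(U_i\cdot e-t)_+\,e.
\]
This fold increases no distance, and it affects only the pairs separated by the hyperplane $\{u\cdot e=t\}$. Let $\mathcal A$ be the set of pairs with $|U_i-U_j|^2\ge a_n$ and $|U_i'-U_j'|\le\frac12|U_i-U_j|$. On $\mathcal A$ we have $G'_{ij}/G_{ij}\ge8/5$. Hence
\begin{equation}\label{eq:onefold}
\log(8/5)\sum_{\mathcal A}p_{ij}\le\frac1{n\kappa_n}\sum_{\rm separated}\widehat G(U_i'-U_j').
\end{equation}
Indeed, this is trivial if some separated pair has $q'_{ij}\ge1$, and otherwise it follows from \eqref{eq:compare}.

We integrate \eqref{eq:onefold} against $de\,dt$. Fix a pair and let $\lambda=|U_i-U_j|$. By Euclidean invariance and scaling, the folds that reduce a distance $\lambda>0$ by at least half have measure $c\lambda$. Here $c>0$, as one sees from hyperplanes near the perpendicular bisector.

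Let $\Theta$ be the integral of $\widehat G(U_i'-U_j')$ over the separating hyperplanes. Let $\vartheta\in[0,\pi/2]$ be the angle between $U_i-U_j$ and the line $\R e$. The component of $U_i'-U_j'$ orthogonal to $e$ has length $\lambda\sin\vartheta\ge2\lambda\vartheta/\pi$. As $t$ varies, the parallel component runs through $[-\lambda\cos\vartheta,\lambda\cos\vartheta]$ at speed $2$. The density of $\vartheta$ is at most $C\vartheta^{s-2}$. Regard $\widehat G$ as a decreasing function of the radius, and substitute $b=2\lambda\vartheta/\pi$. Then \eqref{eq:ball} gives
\begin{align*}
\Theta&\le C\lambda^{1-s}\int_0^\lambda\!\!\int_0^\lambda\widehat G\big(\sqrt{b^2+\sigma^2}\big)\,b^{s-2}\,d\sigma\,db\\
&\le C\lambda^{1-s}\int_{B_{2\lambda}}\widehat G\ \le\ C\lambda^{-1}\log(2+N\lambda).
\end{align*}
If $\sqrt{a_n}\le\lambda\le N$, this is at most $C\sqrt{G_{ij}}\log N$. If $\lambda>N$, it is at most $CN^{-1}\log N$. If $\lambda<\sqrt{a_n}$, we use instead $\Theta\le C\lambda/a_n\le C\sqrt{G_{ij}}$. Summing over pairs, we obtain
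\begin{equation}\label{eq:W}
W\le\sqrt{a_n}+C\log N\Big(1+\frac1{n\kappa_n}\sum_{i\ne j}\sqrt{G_{ij}}\Big).
\end{equation}

For any set $\mathcal S$ of pairs, Cauchy--Schwarz gives
\[
\frac1{n\kappa_n}\sum_{\mathcal S}\sqrt{G_{ij}}\le\Big(\frac{|\mathcal S|}{n\kappa_n}\sum_{\mathcal S}q_{ij}\Big)^{1/2}.
\]
We combine this with \eqref{eq:pairs} and Lemma \ref{lem:cut}. The pairs with $r_{ij}\le1$ contribute at most $C$. For dyadic $r\in[1,1/h]$, those with $r<r_{ij}\le2r$ contribute at most $C(r^{d-1}\log N)^{1/2}$. There are at most $n^2=n\kappa_nh^{-d}$ pairs with $r_{ij}>1/h$, and they contribute at most $C(h^{1-d}\log N)^{1/2}$. The total is at most $C(h^{1-d}\log N)^{1/2}$. Since $a_n$ is bounded, the lemma follows from \eqref{eq:W}.
\end{proof}

\subsection{From neighbours to typical pairs}

To use the bound on $W$, we need sufficiently many of the weights $w_{ij}$ to be bounded below. Fix a closed cube $\cC\subset\Omega$. Divide it into $m^d$ equal \emph{blocks} of side $Kh$, choosing $m$ so that $K\sim(\log N)^{2/5}$.

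\begin{lemma}\label{lem:good}
There is a constant $b$ such that, almost surely for large $n$, every block contains at most $C\kappa_nK^d$ sample points, and at least $\kappa_n$ points with $\beta_ih^2\le b$.
\end{lemma}

\begin{proof}
Choose $b$ so that $\|f\|_\infty^{2/d}\beta_{\xi_\kappa}(0)<b$ with positive probability. For a measure $\xi$, set
\[
M_0=\int_{x\ne0}e^{-b|x|^2}d\xi,\qquad M_1=\int|x|^2e^{-b|x|^2}d\xi.
\]
Let $\chi(\xi)\in[0,1]$ be the distance from $(M_0,M_1)$ to the complement of the open set
\[
\{(M_0,M_1)\in(0,\infty)^2:\ \log M_0+bM_1/M_0<0\}.
\]
By Lemma \ref{lem:beta}, if the origin is regular, then $\chi(\xi)>0$ exactly when $\beta_\xi(0)<b$. For a block $Q$, it is therefore enough to bound $V=\sum_{X_i\in Q}\chi(\xi_{n,i})$ from below.

Let $z_n\to z$ in $\cC$. Formula \eqref{eq:laplace} also applies when $\psi$ is a nonnegative combination of the two integrands above. Since $f$ is bounded and continuous at $z$, it shows that
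\[
\E[\chi(\xi_{n,1})\mid X_1=z_n]\to\E\,\chi(\xi^{(f(z))}).
\]
The limit is positive, because $\beta_{\xi^{(t)}}(0)=t^{2/d}\beta_{\xi_\kappa}(0)$. By compactness of $\cC$ and positivity of $f$, we get $\E V\ge c\kappa_nK^d$ for all blocks and all large $n$.

Consider inserting a point $x$ into an arbitrary configuration. A term with $M_0\ge1$ is zero before and after the insertion. Any other existing term changes by at most $C\kappa_n^{-1}e^{-b|x-X_i|^2/(2h^2)}$. A cube of side $h$ contains at most $1+\kappa_ne^{bd}$ points with $M_0<1$. Including the term of $x$ itself, we find that $V$ changes by at most
\[
\Delta(x)=C\exp\big(-c\operatorname{dist}(x,Q)^2/h^2\big).
\]
Comparing $V$ with its value when $X_k$ is omitted, we see that the $k$th increment of its Doob martingale is bounded by a constant. Its conditional variance is at most $\E\Delta(X_1)^2\le C\kappa_nK^d/n$.

By Freedman's inequality \cite{Freedman}, a martingale with increments bounded by $B$ and total conditional variance at most $\sigma^2$ deviates by $t$ with probability at most $2\exp(-t^2/(2\sigma^2+2Bt))$. Hence
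\[
\prob(V\le\E V/2)\le2e^{-c\kappa_nK^d}.
\]
Chernoff's bound gives the same estimate for the event that $Q$ contains more than $C\kappa_nK^d$ points. Since $d\ge3$ and $\log n=\log\kappa_n+\log N$, we have $\kappa_nK^d/\log n\to\infty$. There are $O(n)$ blocks, so Borel--Cantelli applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\varepsilon<1/2$. Fix $\eta>0$. Lemma \ref{lem:cut} with $r=\eta/h$ gives
\[
\frac1{n^2}\sum_{|X_i-X_j|>\eta}\frac1{a_n+|U_i-U_j|^2}\le\frac{C\log N}{\eta N^{1+1/d}}.
\]
Since $a_n$ is bounded, only $o(n^2)$ of these pairs have $|U_i-U_j|<N^{\frac{d+1}{2d}-\varepsilon}$. By \eqref{eq:pairs}, there are at most $C\eta^dn^2$ other pairs. Letting $\eta\to0$ proves the lower bound.

For the upper bound, call $i$ \emph{good} if $\beta_ih^2\le b$. Since $0=H\ge\log M$, the denominator in \eqref{eq:v} is at most one. So if $i$ is good and $X_j$ lies in the same block as $X_i$ or in an adjacent one, then
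\[
w_{ij}\ge\delta:=\tfrac12e^{-4dbK^2}=N^{-o(1)}.
\]
Let $\bar U_Q$ be the mean of $U_i$ over the good points of a block $Q$. There are at least $\kappa_n$ of them, and $\sum w_{ij}|U_i-U_j|=n\kappa_nW$. Therefore
\[
\sum_Q\sum_{X_j\in Q}|U_j-\bar U_Q|\le\frac{nW}\delta,\qquad
\sum_{Q\sim Q'}|\bar U_Q-\bar U_{Q'}|\le\frac{NW}\delta,
\]
where $Q\sim Q'$ means that the blocks share a face. Join any two blocks by the path that changes the coordinates one after another. Each adjacency is used by at most $Cm^{d+1}$ paths, and $m\le CN^{1/d}/K$. Lemmas \ref{lem:good} and \ref{lem:fold} now give
\begin{align*}
\frac1{n^2}\sum_{X_i,X_j\in\cC}|U_i-U_j|
&\le\frac{2W}\delta+C\Big(\frac{K^d}N\Big)^2m^{d+1}\frac{NW}\delta\\
&\le\frac{CK^{d-1}N^{1/d}W}\delta\ \le\ N^{\frac{d+1}{2d}+o(1)}.
\end{align*}
Almost surely, this holds for every cube $\cC\subset\Omega$ with rational vertices.

Since $\Omega$ is connected, we can choose finitely many such cubes whose interiors have a connected union of $\mu_X$-mass greater than $1-\eta$. Two cubes with overlapping interiors share at least $cn$ sample points. Averaging the triangle inequality over these points extends the last bound to all pairs in the union. Markov's inequality, followed by $\eta\to0$, completes the proof.
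\end{proof}

\appendix

\section{Proof of Theorem \ref{thm3}}

Let $\kappa_n/n\to\rho\in(0,1)$. By the strong law, almost surely $\kappa_n^{-1}\sum_j\delta_{X_j}\to\xi:=\mu_X/\rho$ regularly, so Lemma \ref{lem:limit} applies. Write $w=w_\xi=\rho p$. The function $v_\xi\log v_\xi$ is bounded below and integrates to zero against the finite measure $\xi\otimes\xi$. Hence it is integrable, and so is $w\log w$. By \eqref{eq:S} and Lemma \ref{lem:limit}(i),
\begin{equation}\label{eq:Slinear}
\limsup S_n\le-\rho\iint D\big(v_\xi(x,x'),v_\xi(x',x)\big)\,d\xi\,d\xi=\iint p\log(\rho p)\,d\mu_X\,d\mu_X.
\end{equation}

\subsection{Upper bound}

Let $\mu\in\cP_X$. Projecting its marks onto $B_R$ does not increase $\log(1+|y-y'|^2)$, and it changes $Z_\mu$ by $o(1)$ as $R\to\infty$. So it suffices to consider $\mu$ with bounded marks.

By Lemma \ref{lem:limit}(ii), there are uniformly bounded configurations $Y$ with $\frac1n\sum_i\delta_{(X_i,Y_i)}\to\mu$. Then $Z_n(Y)\to Z_\mu/\rho$. By Lemma \ref{lem:limit}(i), the pairs in a large cube carry nearly all the mass of $(p_{ij})$, and their contribution to $A_n$ converges. Thus
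\[
A_n(Y)\to\iint p\log(1+|y-y'|^2)\,d\mu\,d\mu.
\]
Together with \eqref{eq:decomp} and \eqref{eq:Slinear}, this gives $\limsup L_n^*\le\inf_{\cP_X}I_\rho<\infty$.

\subsection{Lower bound}

For $a\ge0$ and $\nu\in\cP_X$, let
\[
\mathcal I(a,\nu)=\rho^{-1}\iint\Phi\big(w(x,x'),G_a(u-u')\big)\,d\nu\,d\nu.
\]
If $a>0$ and $\mu$ is the image of $\nu$ under $u\mapsto u/\sqrt a$, then
\begin{equation}\label{eq:calI}
\mathcal I(a,\nu)=I_\rho(\mu)+\Phi\big(1,Z_\mu/(\rho a)\big)\ge I_\rho(\mu).
\end{equation}

Take a nearly optimal sequence $(a_n,U)$. By \eqref{eq:abound}, $a_n$ is bounded. Fix a ball of $\mu_X$-mass greater than $3/4$. By Markov's inequality, for large $n$ there is an index $i=i(n)$ with $X_i$ in this ball and
\[
\frac1{\kappa_n}\sum_{j\ne i}\Phi\big(w_{ij},G_{a_n}(U_i-U_j)\big)\le C.
\]
Translate so that $U_i=0$. Every subsequence has a further subsequence along which $a_n\to a$, $X_{i(n)}\to x_0$, and $\frac1n\sum_j\delta_{(X_j,U_j)}\to\nu$ on $\R^d\times(\R^s\cup\{\infty\})$. Lemma \ref{lem:limit}(i) gives $\int\Phi(w(x_0,x),G_a(u))\,d\nu<\infty$. So $\nu$ has no mass at $u=\infty$, and the convergence is weak on $\R^d\times\R^s$. A second application gives
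\[
\mathcal I(a,\nu)\le\liminf L_n^*.
\]

If $a>0$, then $\mathcal I(a,\nu)\ge\inf I_\rho$ by \eqref{eq:calI}. If $a=0$, then $G_0\le2\Phi(w,G_0)+2w\log2$ shows that $G_0(u-u')$ is integrable. Moreover, $w\log(1+G_0)\le w\log(1+w)+G_0$. The equality in \eqref{eq:delta} and dominated convergence then give
\[
\inf I_\rho\le\limsup_{\delta\downarrow0}\mathcal I(\delta,\nu)\le\mathcal I(0,\nu).
\]
Hence $L_n^*\to\inf I_\rho$, and every limit $(a,\nu)$ obtained above minimizes $\mathcal I$.

\subsection{Tightness and the limit $\rho\to0$}

If $s=2$, the integrability of $G_0$ contradicts \eqref{eq:riesz}, so $a>0$. If $f$ has compact support, then $w$ is bounded there, since it is continuous by Lemma \ref{lem:beta}. If moreover $(0,\nu)$ minimized $\mathcal I$, then \eqref{eq:delta} would give
\[
\iint|u-u'|^{-4}\,d\nu\,d\nu\le\iint w^2\,d\nu\,d\nu<\infty,
\]
which contradicts \eqref{eq:riesz} when $s\le4$. So in both cases every limit has $a>0$.

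Given $Y$ with $L_n(Y)=L_n^*+o(1)$, apply this to $a_n=Z_n(Y)$ and $U=\sqrt{a_n}\,Y$. Along each of the subsequences above, the translated empirical measures of $(X_i,Y_i)$ converge to the measure $\mu$ in \eqref{eq:calI}, and $\mu$ minimizes $I_\rho$.

Finally, let $f$ be as in Theorem \ref{thm1}, and let $\rho_k\to0$. By the first assertion, we can choose an increasing sequence $n_k\ge k/\rho_k$ such that, at perplexity $\rho_kn_k$,
\[
\prob\big(|L_{n_k}^*-\inf I_{\rho_k}|>1/k\big)<1/2.
\]
Apply Theorem \ref{thm1} with $\kappa_{n_k}=\rho_kn_k$, and with $\kappa_n=\sqrt n$ for all other $n$. It gives $L_{n_k}^*\to\ell(\infty,d,s)$ almost surely, and therefore $\inf I_{\rho_k}\to\ell(\infty,d,s)$. \qed

\end{document}
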